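# Two Letters Suffice for the Magic Number Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimal nondeterministic finite automaton (NFA) with $n$ states is equivalent to a minimal deterministic finite automaton (DFA) with $\alpha$ states, where $n\le\alpha\le2^n$. A value $\alpha$ in this range that never occurs is called *magic* for $n$. Iwama, Kambayashi and Takaki asked whether magic numbers exist. They do exist over one letter and do not exist over three, and the binary case has remained open. We prove that, for all sufficiently large $n$, no number is magic over a binary alphabet. In our main witness one letter is a permutation, and the digits of $\alpha$ are stored in this permutation.

**Keywords:** binary alphabet, determinization, magic number, quotient complexity, regular language, state complexity, witness

## 1 Introduction

**Motivation.** A typical result on state complexity consists of an upper bound and a witness that meets it. Two further questions then arise: how small can the alphabet of the witness be, and which values below the bound occur? Brzozowski and Szykuła [3] end their study of suffix-free languages with the general problem of finding witnesses over minimal alphabets. As their open problem on product shows, the difficult step is usually the one from three letters to two.

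We consider both questions for the most basic construction of the field, the conversion of an NFA to a DFA. Here the bound $2^n$ has been known to be met by binary languages since 1971 [13,14]. We show that, for large $n$, binary languages also attain every intermediate value.

**Magic Numbers.** The problem was posed in [7], and the name comes from [8]. All values from $n$ to $2^n$ were attained first with alphabets growing with $n$ [10,4], then with four letters [9], and finally, by Jirásková [12], with three. Over one letter there are magic numbers [5]. The problem has also been studied in subclasses of regular languages, including suffix-free languages [6].

For two letters, results were known near the two ends of the range. Certain values $2^n-2^k$ and $2^n-2^k-1$ were attained in [7], and values within $O(n)$ of $2^n$ in [8]. At the lower end, superpolynomially many values were attained in [4], and the values up to about $2^{n/3}$ in [11]. As far as we know, the values previously shown to be non-magic form an exponentially small fraction of the range.

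We borrow two ideas from [9,11,12]: a shift register generates binary trees of subsets whose sizes have the form $2^i-1$, and a chain of extra states reduces smaller values to larger ones. Unique distinguishability is used as in [2].

**Terminology and Notation.** The alphabet is $\{a,b\}$. An NFA has one initial state, and DFAs are complete. The *quotient complexity* $\kappa(L)$ is the number of left quotients of $L$, which is the number of states of its minimal DFA. By $\nu(L)$ we denote the least number of states of an NFA for $L$.

For a set $S$ of states and a word $w$, we write $Sw$ for the set of states reached from $S$ by $w$. A set is *reachable* if it equals $\{q_0\}w$ for some $w$, where $q_0$ is the initial state. The *deficiency* $\Delta$ of an NFA is the number of unreachable sets.

A state is *uniquely distinguishable* if some word is accepted from it and from no other state. We call an NFA *normal* if $a$ induces a permutation, every state is uniquely distinguishable, and $\emptyset$ is unreachable. The following facts are immediate.

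- **(F1)** If there is only one final state, it is uniquely distinguishable. If $q$ is uniquely distinguishable and $p$ is its only predecessor under some letter, then so is $p$.
- **(F2)** If $a$ induces a permutation, then $S$ is reachable if and only if $Sa^j$ is.
- **(F3)** The language $L$ of a normal $n$-state NFA has $\kappa(L)=2^n-\Delta$, and none of its quotients is empty. If $\Delta<2^{n-1}$, then $\nu(L)=n$.

**Contributions.**

1. We show that for large $n$ every $\Delta$ with $1\le\Delta<2^{n-1}$ is the deficiency of a normal $n$-state NFA (Theorem 2).
2. We deduce that for large $n$ and every $\alpha$ with $n\le\alpha\le2^n$ there is a binary language $L$ with $\nu(L)=n$ and $\kappa(L)=\alpha$ (Theorem 3).

## 2 Simple Witnesses

In this section we treat the two ends of the range and show how to add states to a witness.

### 2.1 Small Complexities

**Proposition 1.** *If $n\le\alpha\le2n-2$, there is a binary language $L$ with $\nu(L)=n$ and $\kappa(L)=\alpha$.*

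*Proof.* For $\alpha=n$ take the words whose length is divisible by $n$. Otherwise let $j=\alpha-n$, $t=n-j-1\ge1$, and $L=b^t\big((a^j)^*b\big)^+a^*$.

An $n$-state NFA for $L$ consists of a $b$-chain of $t$ states leading to $r_0$, an $a$-cycle $(r_0,\dots,r_{j-1})$, and a final state $z$ with an $a$-loop, where $r_0b=\{r_0,z\}$. The reachable sets are the $t$ singletons of the chain, the sets $\{r_i\}$ and $\{r_i,z\}$, and $\emptyset$. They are pairwise distinguishable, so $\kappa(L)=t+2j+1=\alpha$.

The $n$ pairs $(b^i,b^{t-i}a^jb)$ for $0\le i<t$, $(b^ta^i,a^{j-i}b)$ for $0\le i<j$, and $(b^{t+1},\varepsilon)$ form a fooling set [1]. That is, each pair $(u,v)$ has $uv\in L$, and for distinct pairs $(u,v),(u',v')$ one of $uv'$, $u'v$ is not in $L$. Hence $\nu(L)=n$. ∎

### 2.2 Small Deficiencies

**Proposition 2.** *If $n\ge4$ and $1\le\Delta<n$, there is a normal $n$-state NFA with deficiency $\Delta$.*

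*Proof.* Suppose first that $\Delta\ge3$. Let $c=\Delta-1$ and $m=n-c$, and take states $z_1,\dots,z_c,y_1,\dots,y_m$, with $y_1$ initial and final. Let $a$ induce the cycle $(z_1,\dots,z_c)$. Let $\pi$ be the cycle $(z_1,y_1,\dots,y_m)$, multiplied by $(z_2,z_3)$ if $c\ge3$. The letter $b$ has the transitions of $\pi$ and the extra transition $y_m\to z_2$.

By (F1) all states are uniquely distinguishable. The singletons $\{y_i\}$ are reachable. No letter decreases the size of a set, so $\emptyset$ and the singletons $\{z_i\}$ are unreachable. We show by induction on $|S|$ that every $S$ with $|S|\ge2$ is reachable.

If $S$ contains two states adjacent on the $a$-cycle, by (F2) we may assume that they are $z_1,z_2$. Then $S=Tb$ for $T=(S\setminus\{z_2\})\pi^{-1}$. The set $T$ is smaller than $S$ and contains $y_m$, so it is reachable.

Otherwise, rotate $S$ so that $z_1\notin S$. Then $S=(S\pi^{-1})b$, and we replace $S$ by $S\pi^{-1}$, which does not contain $y_m$. After at most $m$ such steps, either there is an adjacent pair or $S\subseteq\{z_1,\dots,z_c\}$. In the latter case, rotating an element to $z_2$ before each step advances it by one place on the cycle. This eventually creates an adjacent pair.

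For $\Delta=1$ take the same NFA with $c=2$ and initial state $z_1$.

For $\Delta=2$ let $a$ induce the cycle $(q_0,\dots,q_{n-1})$, with $q_0$ initial and final. Let $b$ send $q_0$ to $\{q_1,q_2\}$, transpose $q_1$ and $q_2$, and fix the other states. The empty set and the full set are unreachable, and singletons are reachable. Let $S$ be any other set.

If $S$ has an adjacent pair, rotate it so that $q_0\notin S$ and $q_1,q_2\in S$. Then $S$ is reached from the smaller set $(S\setminus\{q_1,q_2\})\cup\{q_0\}$. If not, rotate it so that $q_1\in S$. Then $S$ is reached from $(S\setminus\{q_1\})\cup\{q_2\}$, and repeating this creates an adjacent pair. ∎

### 2.3 Adding a Chain

**Lemma 1.** *Let $L$ be the language of a normal $k$-state NFA with $\kappa(L)>2^{k-1}$. For $t\ge1$ we have $\kappa(b^tL)=\kappa(L)+t+1$ and $\nu(b^tL)=k+t$.*

*Proof.* Let $\omega$ be the order of the permutation $a$. Every quotient $J$ of $L$ is non-empty and satisfies $(a^\omega)^{-1}J=J$. So $J$ contains words beginning with $a$ and is determined by them. The remaining quotients of $b^tL$ are $\emptyset$ and $b^iL$ for $1\le i\le t$. They are distinct and contain no such words. This gives $\kappa(b^tL)$.

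Clearly $\nu(b^tL)\le k+t$. In any NFA for $b^tL$, call a state an *$a$-state* if it accepts a word beginning with $a$. The quotient $u^{-1}L$ is determined by the set of $a$-states reached by $b^tu$, so there are at least $k$ such states.

Now fix $z\in L$ beginning with $a$, and an accepting path for $b^tz$. Its first $t$ states are not $a$-states. They are distinct, since otherwise $b^iz$ would be accepted for some $i<t$. ∎

## 3 The Main Witness

The states of our witness are divided into *inner* and *outer* ones. Once a set meets the outer states it always does, and the reachable sets of this kind have a simple description. They fix the leading digits of the deficiency. Among the sets of inner states, only those produced by a small program running on a shift register are reachable. They fix the remaining digits.

Let $K=1200$. There are eleven *modes*:
$$\mathsf{start},\quad \mathsf{fill},\quad \mathsf{ptr}_0,\dots,\mathsf{ptr}_4,\quad \mathsf{tree}_1,\dots,\mathsf{tree}_4 .$$
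Let $R=13211$, and fix distinct primes $\ell_0,\dots,\ell_R$ greater than 23. Put $\Pi=23K\ell_0\cdots\ell_R$.

**Definition 1.** The NFA $\mathcal N$ has the following parameters:

- an integer $N=5H+u$, where $H\ge1$ and $0\le u\le4$;
- a permutation $\rho$ of $\{0,\dots,N-1\}$ that preserves each *block* $\{5t,\dots,5t+4\}$, $0\le t<H$, and fixes the last $u$ points;
- integers $0\le s<H$, $0\le r\le4$ and $e\ge1$;
- integers $k\ge1$ and $\ell\ge k+2$ with $\ell\equiv1\pmod\Pi$;
- a *type*, which is 1 or 2.

The states and the permutation $a$ are given in Table 1. A *ring* is a cycle of $a$, on which $a$ increases the last index by one. The set of outer states is $B=W\cup P\cup\{h\}$. The initial state is $x_{5s}$, and the only final state is $w_0$.

**Table 1.** The states of $\mathcal N$.

| Part | States | Action of $a$ |
|---|---|---|
| register $X$ | $x_0,\dots,x_{N-1}$ | $x_i\mapsto x_{\rho(i)}$ |
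| control $C$ | $(\mu,j)$, with $\mu$ a mode and $0\le j<K$ | one ring per mode |
| $Y$ | $y_1,\dots,y_7$ | fixed |
| $M$ | $m_0,\dots,m_{\ell-1}$ | ring |
| feeders $D_0,\dots,D_R$ | $d_{i,j}$, with $0\le j<\ell_i$ | one ring per $i$ |
| flags | $f,\ h$ | fixed |
| $W$ | $w_0,\dots,w_{22}$ | ring |
| padding $P$ | $p_1,\dots,p_e$ | fixed |

Let $G=\{m_2,\dots,m_{k+1}\}$. Put $(G_1,G_2)=(G,\emptyset)$ in type 1, and $(G_1,G_2)=(\emptyset,G)$ in type 2.

The *inputs* $\iota_1,\dots,\iota_R$ are $x_0,m_0,p_1,f,h$, the states of $Y$, and all states of $C$ except $(\mathsf{start},0)$. The *outputs* $o_1,\dots,o_{22}$ are $m_0,p_e,h,d_{R,2}$, the states of $Y$, and the eleven states $(\mu,K-1)$. We also write $x_N$ for $(\mathsf{start},0)$.

The letter $b$ has exactly the following transitions.

**(B1)** $x_i\to x_{i+1}$ for $i<N$; $\ p_i\to p_{i+1}$ for $i<e$; $\ f\to m_1$; $\ m_j\to m_j$ for $j\ge2$; $\ w_0\to w_0$; and $o_i\to w_i$ for $1\le i\le22$.

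**(B2)** In every feeder, $d_{i,0}\to\{d_{i,0},d_{i,1}\}$, and $d_{i,j}\to d_{i,j}$ for $j\ge3$. Moreover, $d_{i,1}\to\iota_i$ for $i\ge1$, $\ d_{0,2}\to d_{0,2}$, and
$$d_{0,1}\to d_{1,2}\to d_{2,2}\to\cdots\to d_{R,2}.$$

**(B3)** The state $d_{i,1}$ with $\iota_i=f$ also goes to every state of $G_1$.

**(B4)** $w_1\to p_1$; $\ w_2\to\{h\}\cup G_2$; $\ w_3\to\{w_0,d_{0,2}\}$; and $w_i\to w_0$ for $i\ge4$.

**(B5)** Some states of $C$ are *commands*. A *plain* command has the form $(\mu,60i)$, and a *twisted* one has the form $(\mu,60i+1)$. For each target in Table 2, the mode $\mu$ has a command that goes to this target. If $\mu\ne\mathsf{start}$, it has a second command of the same kind that goes to the target together with $m_0$. We use $10\le i\le14$ in mode $\mathsf{start}$, and $0\le i\le9$ in the other modes. Every state of $C$ that is neither a command nor an output goes to $w_0$.

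**Table 2.** The commands. Subscripts of $\mathsf{ptr}$ are taken modulo 5.

| Mode | Plain targets | Twisted targets |
|---|---|---|
| $\mathsf{start}$ | $\{(\mathsf{fill},0)\}$, and $\{y_i\}$ for $1\le i\le r$ | none |
| $\mathsf{fill}$ | $\{(\mathsf{fill},0)\}$ and $\{(\mathsf{ptr}_0,0),x_0\}$ | none |
| $\mathsf{ptr}_\tau$ | $\{(\mathsf{ptr}_{\tau+1},0)\}$ | $\{(\mathsf{tree}_c,0),x_0\}$ for $1\le c\le\tau$ |
| $\mathsf{tree}_c$ | $\{(\mathsf{tree}_c,0)\}$ and $\{(\mathsf{tree}_c,0),x_0\}$ | none |

The number of inner states is $v=N+\ell+c_0$, where $c_0=11K+8+\sum_i\ell_i$ is an absolute constant. The total number of states is $n=v+e+24$.

The order of $\rho$ divides 60, so $a^K$ fixes $X\cup C$ pointwise. By the Chinese remainder theorem, the powers of $a^K$ rotate the rings $W,M,D_0,\dots,D_R$ independently.

Let $\theta(k,\ell)$ be the fraction of subsets of $M$ that contain no rotation of $G$, that is, no $k$ cyclically consecutive states.

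**Theorem 1 (Deficiency).** *The NFA $\mathcal N$ is normal. With $\theta=\theta(k,\ell)$, its deficiency is*
$$\Delta=\begin{cases}2^v+\tfrac12(2^n-2^v)\,\theta-I&\text{in type 1,}\\[2pt] 2^v(1+\theta)-I&\text{in type 2,}\end{cases}$$
*where*
$$I=N-5s+K+r+K(2^\ell-1)\Big(N+2+\sum_{i=0}^{N-1}(i\bmod5)\big(2^{N-\rho(i)}-1\big)\Big).\tag{1}$$

The next three subsections prove this theorem.

### 3.1 Distinguishability

**Lemma 2.** *Every state of $\mathcal N$ is uniquely distinguishable.*

*Proof.* We apply (F1) repeatedly. The property holds for $w_0$, and it spreads along cycles of $a$, so it holds on $W$. The only $b$-predecessor of $w_i$, for $i\ge1$, is $o_i$. Hence the property holds for all outputs, and so on $C$, $Y$, $M$ and $D_R$.

The states $x_1,\dots,x_N$, $p_2,\dots,p_e$, $m_1$ and $d_{1,2},\dots,d_{R,2}$ also have unique $b$-predecessors. This gives the property on $X$, on $P$, for $f$, and on the remaining feeders. ∎

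### 3.2 Inner Sets

A set is *inner* if it is disjoint from $B$. The letter $a$ preserves $B$, and every state of $B$ has a $b$-successor in $B$. Hence an inner set can be reached only through inner sets.

**Lemma 3.** *There are exactly $I$ reachable inner sets. None of them is empty or meets a feeder.*

*Proof.* From $\{x_{5s}\}$ we reach the $N-5s$ singletons $\{x_i\}$ with $5s\le i<N$, and then the $K$ singletons $\{(\mathsf{start},j)\}$. The only further inner sets obtained from these by one letter are $\{y_1\},\dots,\{y_r\}$ and $\{(\mathsf{fill},0)\}$. The sets $\{y_i\}$ are fixed by $a$ and sent to $W$ by $b$.

A *core* is a set $Z$ consisting of one state $(\mu,0)$ with $\mu\ne\mathsf{start}$, together with a subset of $\{x_0,\dots,x_N\}$. Put
$$[Z]=\{Za^j\cup U\mid 0\le j<K,\ U\subsetneq M\}.$$
This family is closed under $a$. The state $(\mu,j)$ in one of its members determines $j$, and hence $Z$. So $[Z]$ has $K(2^\ell-1)$ members, and distinct cores have disjoint families.

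Consider the effect of $b$ on $Za^j\cup U$. The result is inner if and only if $m_0\notin U$, the state $(\mu,j)$ is a command, and $x_N\notin Z$. The last condition is needed because $(\mu,j)$ and $(\mathsf{start},j)$ are never both commands.

When the result is inner, it has the form $Z'\cup U'$. To obtain the core $Z'$, apply $\rho$ to the register part of $Z$ if the command is twisted, shift this part by one place, and replace $(\mu,0)$ by the target from Table 2. The set $U'$ is $U\setminus\{m_1\}$, possibly with $m_0$ added. In particular, $U'\ne M$.

If all of $[Z]$ is reachable, then so is all of $[Z']$. Indeed, every proper subset of $M$ has a rotation $U'$ with $m_1\notin U'$. We reach $Z'\cup U'$ by taking $U=U'\setminus\{m_0\}$ and the appropriate one of the two commands. Powers of $a$ give the rest of $[Z']$, since $\gcd(K,\ell)=1$.

Similarly, all of $[\{(\mathsf{fill},0)\}]$ is reachable, by induction on $|U|$. A non-empty proper subset of $M$ has a rotation that contains $m_0$ but not $m_1$, and this rotation is obtained from a smaller set by adding $m_0$.

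It remains to list the cores that arise from $\{(\mathsf{fill},0)\}$. By Table 2 they are the following.

1. The core $\{(\mathsf{fill},0)\}$ itself.
2. The $N+1$ cores $\{(\mathsf{ptr}_{i\bmod5},0),x_i\}$ for $0\le i\le N$.
3. For $0\le i<N$, $\ 1\le c\le(i\bmod5)$ and $0\le j<N-\rho(i)$, the $2^j$ cores
$$\{(\mathsf{tree}_c,0),\,x_{\rho(i)+1+j},\,x_j\}\cup X',\qquad X'\subseteq\{x_0,\dots,x_{j-1}\}.$$

In the third case the two largest subscripts determine $j$ and $\rho(i)$, so these cores are all distinct. Each pair $(i,c)$ contributes $2^{N-\rho(i)}-1$ of them, which gives (1). ∎

### 3.3 Outer Sets

Call a set $S$ *admissible* if both of the following hold.

- **(A1)** Either $S$ meets $W\cup P$, or $S$ contains $h$ and a rotation of $G_2$.
- **(A2)** If $f\in S$, then $S$ contains a rotation of $G_1$.

Admissibility is invariant under $a$.

**Lemma 4.** *A set that meets $B$ is reachable if and only if it is admissible.*

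*Proof.* For necessity it suffices to consider a set $Tb$ that meets $B$, where $T$ is reachable. Condition (A2) follows from (B3). Suppose that $Tb$ misses $W\cup P$, so that $h\in Tb$. Then $T\cap B\subseteq\{w_2\}$. If $T$ were inner, it would meet no feeder by Lemma 3, and $h$ would not be in $Tb$. So $w_2\in T$, and $G_2\subseteq Tb$.

For sufficiency we work backwards from an admissible set. Each state $q$ is the target of exactly one transition in (B1) and (B2). Denote the source of this transition by $\mathrm{pre}(q)$. By inspection, $\mathrm{pre}(S')\,b=S'$ whenever

- $S'$ contains both or neither of $d_{i,0},d_{i,1}$, for each $i$; and
- $f\in S'$ implies $G_1\subseteq S'$.

**A backward step.** Let $S$ be admissible. Rotating the rings independently by a power of $a^K$, we obtain a set $S'$ with the following three properties.

- **(R1)** If $S$ meets $W$, then $w_0\in S'$.
- **(R2)** If $S$ meets $D_i$, then the membership pattern of $(d_{i,0},d_{i,1},d_{i,2})$ in $S'$ is $110$, $111$ or $001$.
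- **(R3)** If $M\not\subseteq S$, then $m_1\notin S'$. If (A1) or (A2) requires a rotation of $G$ in $S$, then $G\subseteq S'$. If neither does and $S$ meets $M$, then $m_0\in S'$.

Property (R2) can be achieved because a non-zero cyclic binary word of odd length contains $11$ or $001$. For (R3), when $M\not\subseteq S$, we place the beginning of a sufficiently long run at $m_2$ if $G$ is required. Otherwise we place the end of any run at $m_0$.

Let $T=\mathrm{pre}(S')$. If $S$ misses $W$ and contains $p_1$, add $w_1$ to $T$. If $S$ misses $W\cup P$, add $w_2$ to $T$. In every case $Tb=S'$, and $T$ meets $W\cup P$. Also, $f\in T$ only if $m_1\in S'$. In that case $M\subseteq S$, and so $G\subseteq T$.

Thus $T$ is admissible, and $S$ is reachable if $T$ is. We now iterate this step.

**Emptying $W$.** As long as the current set misses $W$, its states in $P$ move towards $p_1$. So eventually it meets $W$. From the next step on, its intersection with $W$ is $\{w_0\}$.

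**Emptying the other parts.** From then on, the new sets contain no outputs. Outputs are the only values of $\mathrm{pre}$ in $C\cup Y\cup\{h\}$, so these parts become empty and stay empty.

After that, nothing enters $P$ at $p_e$ or $X$ at $x_{N-1}$. Since $a^K$ fixes $X$ and $P$ pointwise, both are shifted out in finitely many steps.

The state $m_1$ is not a value of $\mathrm{pre}$. Hence after the first step the set never contains all of $M$, and after the second it never contains $f$. Since $m_0$ is an output, (R3) now removes one state of $M$ at each step, until none is left.

**Emptying the feeders.** The set now consists of $w_0$ and states of the feeders. Let $i$ be the largest index for which it meets $D_i$. If $i\ge1$, then $T$ misses all higher feeders and contains neither $d_{i,1}$ nor $d_{i,2}$. By (R2), it has fewer states in $D_i$ than $S$ has. So $D_R,\dots,D_1$ are emptied in turn.

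In $D_0$, the patterns $110$ and $111$ likewise lose the state $d_{0,1}$. For the pattern $001$ we use instead
$$T=\big(\mathrm{pre}(S')\setminus\{w_0,d_{0,2}\}\big)\cup\{w_3\}.$$
By (B4) this set also satisfies $Tb=S'$. It has one state in $W$, and fewer states in $D_0$ than $S$ has.

We end with a singleton contained in $W$. Such a singleton is reachable, because $\{(\mathsf{start},K-1)\}$ is reachable and $b$ sends it to one. ∎

*Proof of Theorem 1.* The NFA is normal by Lemmas 2 and 3. Of the $2^v$ inner sets, $2^v-I$ are unreachable. The other $2^n-2^v$ sets are described by Lemma 4. In type 1, the inadmissible ones among them are those that contain $f$ and no rotation of $G$, and they form a fraction $\theta/2$. In type 2, they are those that meet $B$ in $\{h\}$ and contain no rotation of $G$, and there are $2^v\theta$ of them. ∎

## 4 Choosing the Parameters

We show that $I$ runs through all integers of a long interval, and that $\theta$ can be adjusted more finely than the relative length of this interval. The result of this section is the following.

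**Theorem 2 (Upper Half of the Range).** *There is $n_1$ such that, for all $n\ge n_1$ and $1\le\Delta<2^{n-1}$, some normal $n$-state NFA has deficiency $\Delta$.*

Let $\eta=2K\cdot2^{-c_0}$. This is an absolute constant, and $\eta<1/4$.

### 4.1 The Lower Digits

**Lemma 5.** *For every $\ell$ there is $N_0(\ell)$ with the following property. If $N\ge N_0(\ell)$, then every integer in $[\eta2^v,\,2\eta2^v]$ is the value of $I$ for some $\rho$, $s$ and $r$.*

*Proof.* For a block $t$, let $\tau_j=\rho^{-1}(5t+j)-5t$ for $0\le j\le4$. The word $\tau_0\cdots\tau_4$ is an arbitrary arrangement of $0,\dots,4$. The block contributes
$$2^{N-5t-4}\,(16\tau_0+8\tau_1+4\tau_2+2\tau_3+\tau_4)$$
to the sum $\sum_i(i\bmod5)2^{N-\rho(i)}$. Table 3 shows that the factor in parentheses can be $26+2E_t$ for any $E_t\in\{0,\dots,31\}$.

**Table 3.** Arrangements $\tau_0\cdots\tau_4$ and their values.

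| Values | Arrangements, in the same order |
|---|---|
| $26,28,\dots,40$ | 01234, 01324, 02134, 01432, 02314, 03124, 03214, 10432 |
| $42,44,\dots,56$ | 12034, 03412, 20134, 04312, 20314, 12340, 12430, 13240 |
| $58,60,\dots,72$ | 13402, 13420, 14230, 14320, 31042, 31204, 32014, 32104 |
| $74,76,\dots,88$ | 23410, 32140, 24310, 40312, 32410, 34012, 34102, 34120 |

Let $E=\sum_tE_t\,32^{H-1-t}$, which is an arbitrary integer with $0\le E<32^H$. Then (1) becomes
$$I=I_0+\gamma E+(r-5s),\qquad \gamma=K(2^\ell-1)2^{u+2},$$
where $I_0$ depends only on $N$ and $\ell$, and
$$I_0=K(2^\ell-1)\Big(\tfrac{52}{31}\,2^N+O(N)\Big).$$

The term $r-5s$ takes $5H$ consecutive values, including 0. For large $N$ we have $5H\ge\gamma$. Then $I$ takes every integer value from $I_0$ to $I_0+\gamma(32^H-1)$.

Now $\gamma\,32^H=4K(2^\ell-1)2^N$. So for large $N$ this interval contains $[2K2^{N+\ell},\,4K2^{N+\ell}]$, which equals $[\eta2^v,\,2\eta2^v]$. ∎

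### 4.2 The Leading Digits

**Lemma 6.** *The numbers $\theta(k,\ell)$, with $\ell\ge k+2$ and $\ell\equiv1\pmod\Pi$, are dense in $[0,1]$.*

*Proof.* Fix $\xi>0$. Let $k\to\infty$, and choose $\ell\equiv1\pmod\Pi$ so that $\ell/2^{k+1}\to\xi$.

For a uniformly random $U\subseteq M$, consider the $\ell$ events "$m_i\notin U$ and $m_{i+1},\dots,m_{i+k}\in U$", with indices modulo $\ell$. Each has probability $2^{-k-1}$. Two events with overlapping windows exclude each other, and events with pairwise disjoint windows are independent. Since $k=o(\ell)$, the sum of the probabilities of all $j$-fold intersections tends to $\xi^j/j!$ for every fixed $j$.

By the Bonferroni inequalities, the probability that none of the events occurs tends to $e^{-\xi}$. This probability is $\theta(k,\ell)+2^{-\ell}$. ∎

*Proof of Theorem 2.* By Lemma 6 we can fix a finite set $\mathcal F$ of pairs $(k,\ell)$ such that every subinterval of $[0,1]$ of length $\eta2^{-25}$ contains $\theta(k,\ell)$ for some pair in $\mathcal F$. Let $n$ and $\Delta<2^{n-1}$ be given. There are two cases.

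1. Suppose $\Delta<(2-3\eta)2^{n-25}$. Choose $v$ so that $x=\Delta/2^v$ satisfies $1-\frac32\eta\le x<2-3\eta$. Then $v\le n-25$, and we put $e=n-v-24$ and use type 2. The interval
$$\big[x-1+\tfrac32\eta,\ x-1+2\eta\big]$$
lies in $[0,1]$ and has length $\eta/2$. Choose a pair in $\mathcal F$ with $\theta$ in this interval. By Theorem 1, the deficiency is $\Delta$ if $I=2^v(1+\theta-x)$.

2. Suppose $\Delta\ge(2-3\eta)2^{n-25}$. Put $v=n-25$ and $e=1$, and use type 1. Let $\lambda=2^{24}-\frac12$ and $x=\Delta/2^v$, so that $1\le x<2^{24}$. The interval
$$\Big[\frac{x-1+\eta}{\lambda},\ \frac{x-1+2\eta}{\lambda}\Big]$$
lies in $[0,1]$ and is longer than $\eta2^{-25}$. Choose a pair in $\mathcal F$ with $\theta$ in this interval. By Theorem 1, the deficiency is $\Delta$ if $I=2^v(1+\lambda\theta-x)$.

In both cases the required value of $I$ lies in $[\eta2^v,\,2\eta2^v]$, and $v>\log_2\Delta-24$. Since $\mathcal F$ is finite, there is a constant $\Delta_0$ such that $\Delta\ge\Delta_0$ implies $N=v-\ell-c_0\ge N_0(\ell)$. The required value is then an integer, because $2^\ell\theta$ is an integer and $v>\ell$. Lemma 5 supplies $\rho$, $s$ and $r$.

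The deficiencies $\Delta<\Delta_0$ are covered by Proposition 2 as soon as $n\ge\max(\Delta_0,4)$. ∎

## 5 Conclusions

We can now cover the whole range.

**Theorem 3.** *There is $n_0$ such that, for all $n\ge n_0$ and all $\alpha$ with $n\le\alpha\le2^n$, there is a binary regular language $L$ with $\nu(L)=n$ and $\kappa(L)=\alpha$.*

*Proof.* The values $\alpha\le2n-2$ are attained by Proposition 1. The value $2^n$ is attained by a binary $n$-state NFA [13,14]. The values $2^{n-1}<\alpha<2^n$ are attained by Theorem 2 and (F3).

Suppose that $2n-2<\alpha\le2^{n-1}$. The intervals $[2^{k-1}-k+1,\ 2^k-k-1]$, for $k\ge2$, partition the positive integers. Choose the $k$ whose interval contains $\alpha-n-1$. Then $k<n$. Since $\alpha-n-1\ge n-2$, we also have $k\ge n_1$ when $n$ is large.

Put $t=n-k$ and $\beta=\alpha-t-1$, so that $2^{k-1}<\beta<2^k$. By Theorem 2, some normal $k$-state NFA accepts a language $L$ with $\kappa(L)=\beta$. By Lemma 1, $\nu(b^tL)=n$ and $\kappa(b^tL)=\alpha$. ∎

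Since unary languages have magic numbers [5], two is the least alphabet size for which magic numbers eventually disappear. In the terminology of [3], every function $\alpha(n)$ with $n\le\alpha(n)\le2^n$ is met by a stream of witnesses over a binary alphabet.

The threshold $n_0$ given by our proof is enormous, and we have not tried to reduce it. Thus Theorem 3 leaves finitely many values of $n$ undecided, and we expect that they have no magic numbers either. It would also be interesting to determine the binary ranges for subclasses such as suffix-free languages, and for operations such as star, product and reversal.
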